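\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{longtable}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{ntt}[equation]{}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oF}{\overline{F}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}

\title{Springer theorem for Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There are eight families of smooth Fano threefolds which can have Picard number one over the base field while their geometric Picard number is larger. In characteristic zero we decide for each family whether a zero-cycle of degree one forces a rational point. It does for four of them, and the other four contain counterexamples over $p$-adic fields. We also show that every form of the blow-up of a quadric threefold along a rational normal quartic is birational to a quadric over the base field. The proofs use rational curves on Weil restrictions and the variety of complete conics.
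\end{abstract}

\maketitle

\section{Introduction}

This article is about the passage from zero-cycles of degree one to rational points on Fano threefolds.

The model for all such statements is Springer's theorem \cite{Sp}: a quadric with a point of odd degree has a rational point. It extends to intersections of two quadrics by the theorem of Amer and Brumer \cite{Br}, and to skew-hermitian forms over quaternion algebras by a theorem of Parimala, Sridharan and Suresh \cite{PSS}.

For del Pezzo surfaces the answer is now known. A zero-cycle of degree one gives a rational point if the degree of the surface is at least $3$. The case of degree $4$ is due to Coray \cite{Co2}. The case of degree $3$ is the conjecture of Cassels and Swinnerton-Dyer for surfaces; it was recently proved by Alexeev and Schreieder \cite{AS}, after work of Coray \cite{Co1} and Voisin \cite{Vo}. In degree $2$ the implication fails (see \cite{CT}), as it does for conic bundles \cite{CTC}.

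The next varieties to consider are the \emph{minimal} Fano threefolds, that is, those of Picard number one over the base field. Prokhorov \cite{Pr} showed that the ones of geometric Picard number greater than one lie in eight families. For the six geometrically rational families among them, Kuznetsov and Prokhorov \cite{KP} proved that a rational point implies unirationality, and for four of these that it implies rationality. Their criteria leave open when such a point exists. The difficulty is that the Galois group permutes the extremal contractions, so that none of them is defined over the base field.

We settle the question on zero-cycles for all eight families (Theorem~\ref{thm:main}). The Springer theorem holds for the two homogeneous families, where this is classical, for the divisors of multidegree $(1,1,1,1)$ in $(\PP^1)^4$, and for the blow-ups of a quadric along a rational normal quartic. It fails for the remaining four families. For the blow-ups we prove more: each of their forms is birational to a quadric, whether or not it has a point (Theorem~\ref{thm:quadric}). Our method also gives a Springer theorem in every dimension for certain systems of three quadrics (Proposition~\ref{prop:weil}(b)). We do not treat Fano threefolds of geometric Picard number one; that case contains the conjecture of Cassels and Swinnerton-Dyer for cubic threefolds.

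Lowering the degree of a point by a residual intersection with a rational curve is the idea of Springer, developed further by Coray. The $p$-adic counterexamples are in the spirit of those for surfaces in \cite{CTC} and \cite{CT}.

\section{Preliminaries on Fano threefolds and Weil restrictions}

Let $F$ be a field of characteristic $0$ with algebraic closure $\oF$. For an $F$-variety $X$ we write $\oX=X\times_F\oF$. Fano threefolds are smooth and projective.

\begin{ntt}[Points of odd degree]\label{ntt:odd}
A variety with a zero-cycle of degree one has a closed point of odd degree. By the lemma of Lang and Nishimura, the existence of a point over a given extension of $F$ is a birational invariant of smooth projective varieties.

By a \emph{quadric} we mean a geometrically irreducible, possibly singular, quadric hypersurface. It is birational to the product of a smooth quadric and a projective space. Springer's theorem therefore gives the following: \emph{a smooth projective variety which is birational to a quadric and has a point of odd degree has a rational point.}
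\end{ntt}

\begin{ntt}[The eight families]\label{ntt:families}
Let $X$ be a Fano threefold of Picard number one such that $\oX$ has Picard number $\rho>1$. By \cite[Theorem~1.2]{Pr}, the variety $\oX$ belongs to one of the families below. We use the numbering of Mori and Mukai \cite{MM}, in which the first number is $\rho$.

\begin{longtable}{c|c|l}
Family & $-K^3$ & Description of $\oX$\\
\hline
2-6 & 12 & divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$,\\
 & & or a double cover of the threefold 2-32\\
2-12 & 20 & intersection of three divisors $(1,1)$ in $\PP^3\times\PP^3$\\
2-21 & 28 & blow-up of a smooth quadric along\\
 & & a rational normal quartic\\
2-32 & 48 & divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$\\
3-1 & 12 & double cover of $(\PP^1)^3$ branched in a divisor $(2,2,2)$\\
3-13 & 30 & intersection of divisors $(0,1,1)$, $(1,0,1)$, $(1,1,0)$\\
 & & in $(\PP^2)^3$\\
3-27 & 48 & $(\PP^1)^3$\\
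4-1 & 24 & divisor of multidegree $(1,1,1,1)$ in $(\PP^1)^4$\\
\caption{Minimal Fano threefolds with $\rho>1$}
\end{longtable}

We say that a Fano threefold $X$ over $F$, of any Picard number, is \emph{of type} 2-21 if $\oX$ belongs to the family 2-21, and similarly for the other families.

The following result \cite[Theorem~1.2]{KP} is needed only for Corollary~\ref{cor:rat}. Let $X$ be minimal with $X(F)\ne\varnothing$. If $X$ is of type 4-1, then it is unirational, and if $X$ is of type 2-21, then it is rational.
\end{ntt}

\begin{ntt}[Weil restrictions]\label{ntt:weil}
Let $X$ be of type 2-32, 3-27 or 4-1, and let $H_1,\dots,H_\rho$ be the pullbacks to $\oX$ of the hyperplane classes of the factors. The projection which omits one factor always contracts a curve. Hence the $H_i$ span the extremal rays of the nef cone, and the Galois group permutes them. Let $E$ be the corresponding \'etale $F$-algebra of degree $\rho$.

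The obstruction to descending the classes $H_i$ to a line bundle on $X_E$ lies in the kernel of $\Br(E)\to\Br(X_E)$. This kernel is killed by the degree of any zero-cycle on $X$. Consequently, if $X$ has a zero-cycle of degree one, then $X$ is, respectively, a divisor of bidegree $(1,1)$ in $R_{E/F}(\PP^2)$, the variety $R_{E/F}(\PP^1)$, or a divisor of multidegree $(1,1,1,1)$ in $R_{E/F}(\PP^1)$.

Let $K$ be a quadratic \'etale $F$-algebra, and let $Z\subset R_{K/F}(\PP^2)$ be a geometrically integral divisor such that $\overline Z$ is a component of a divisor of bidegree $(1,1)$. Then \emph{$Z$ is birational to a quadric}. Indeed, if $K=F\times F$, then $Z$ is rational. If $K$ is a field, then the bidegree of $Z$ is symmetric and hence equals $(1,1)$, so $Z$ is given by a hermitian form. After diagonalization, an affine chart of $Z$ has the equation
$$c_1N_{K/F}(\xi_1)+c_2N_{K/F}(\xi_2)+c_3=0,\qquad c_i\in F.$$
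\end{ntt}

\begin{ntt}[Complete conics]\label{ntt:conics}
Let $X$ be of type 2-21. The variety $\oX$ has two extremal contractions $\pi_i\colon\oX\to Q_i\subset\PP^4$. Each is the blow-up of a smooth quadric $Q_i$ along a rational normal quartic $\Gamma_i$. If $H_i$ is the pullback of the hyperplane class and $E_i$ is the exceptional divisor, then
$$H_2=2H_1-E_1,\qquad H_1=2H_2-E_2,\qquad -K_{\oX}=H_1+H_2$$
(see \cite{MM}, \cite{Pr}).

As in \cite{KP}, we regard $\oX$ as a linear section of the variety of complete conics. Let $S$ be the space of symmetric $3\times3$ matrices of trace $0$ over $\oF$. We choose coordinates so that
$$Q_1\subset\PP(S),\qquad \Gamma_1=\{uu^t : u^tu=0\}.$$
The quadratic forms vanishing on $\Gamma_1$ are spanned by the entries of the adjugate matrix. Thus $Q_1$ has an equation $\Tr(R\adj M)=0$ with $R$ symmetric. The matrix $R$ is invertible, because otherwise this quadratic form would have rank at most $4$. The map $\pi_2\pi_1^{-1}$ is $M\mapsto\adj M$. The quadric $Q_2$ spans the space of symmetric matrices $B$ with $\Tr(RB)=0$, and $\Gamma_2=\{uu^t: u^tRu=0\}$.
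\end{ntt}

\section{Springer theorem for minimal Fano threefolds}

We begin with divisors in Weil restrictions. No smoothness assumption is needed here.

\begin{prop}\label{prop:weil}
Let $X$ be one of the following $F$-schemes.
\begin{itemize}
\item[(a)] An effective divisor of multidegree $(1,1,1,1)$ in $Y=R_{E/F}(\PP^1)$, where $E$ is an \'etale $F$-algebra of degree $4$.
\item[(b)] The zero scheme of a hermitian form $\varphi$ on $Y=R_{K/F}(\{\psi=0\})$. Here $K/F$ is a quadratic field extension, $\psi$ is a quadratic form on a $K$-vector space $V$, and $\varphi$ is defined on the same space.
\end{itemize}
If $X$ has a point of odd degree, then $X(F)\neq\varnothing$.
\end{prop}
\begin{proof}
Let $n$ be the least odd degree of an extension $L/F$ with $X(L)\ne\varnothing$. Assume $n>1$ and pick $x\in X(L)$. Write $L=F(z)$ and regard $z$ as a point of $\PP^1(L)$.

It suffices to find an $F$-morphism $\gamma\colon\PP^1\to Y$ with $\gamma(z)=x$ such that the line bundle defining $X$ has even degree at most $2n-2$ on $\PP^1$. Indeed, the image of $\gamma$ does not lie in $X$, since $X(F)=\varnothing$. So $\gamma^*X$ is an effective divisor containing the closed point $z$ of degree $n$. The residual divisor has odd degree at most $n-2$. It contains a closed point of odd degree less than $n$, which contradicts the choice of $n$.

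(a) If $F$ is a factor of $E$, we fix rational points in the other factors of $Y$. The equation of $X$ becomes a linear equation on $\PP^1_F$ and has a solution. So we may assume that $E=\prod E_j$ with fields $E_j$ of degree $2$ or $4$. Then $E_j\otimes_FL$ is a field, and $z$ has degree $n$ over $E_j$.

Write $n=2m+1$, and let $(u_j:v_j)\in\PP^1(E_j\otimes_F L)$ be the components of $x$. The condition $p(z)v_j=q(z)u_j$ on polynomials $p,q\in E_j[s]$ of degree at most $m$ consists of $n$ linear equations in $n+1$ unknowns. Take a nonzero solution. As $m<n$, the polynomials $p$ and $q$ do not both vanish at $z$. After removing their common factor, we obtain an $E_j$-morphism $\PP^1\to\PP^1$ of degree $m_j\le m$ which sends $z$ to $(u_j:v_j)$. These morphisms define $\gamma$. The degree in question is $\sum[E_j:F]m_j$, which is even and at most $4m=2n-2$.

(b) The algebra $M=K\otimes_FL$ is a field, and $x$ is represented by a nonzero vector $v\in V\otimes_KM$. We indicate images under the $n$ embeddings of $M$ into $\oF$ over $K$ by the subscripts $1,\dots,n$. Let $b$ be the polar form of $\psi$. Then
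$$\Omega(\mu,\lambda)=\sum_{i\ne j}\mu_i\lambda_j\,\frac{b(v_i,v_j)}{z_i-z_j}$$
is an alternating $K$-bilinear form $M\times M\to K$. Since $n$ is odd, its radical contains some $\lambda\neq0$. By the linear independence of the embeddings,
\begin{equation}\label{eq:kernel}
\sum_{j\ne i}\lambda_j\,\frac{b(v_i,v_j)}{z_i-z_j}=0\quad\text{for every }i.
\end{equation}
Let $f$ be the minimal polynomial of $z$, and put
$$w(s)=f(s)\sum_i\frac{\lambda_iv_i}{s-z_i}\in V[s].$$
This polynomial has degree at most $n-1$, and $w(z)=\lambda f'(z)v\ne0$. Since $\psi(v_i)=0$, we have
$$\frac{\psi(w(s))}{f(s)^2}=\sum_{i<j}\frac{\lambda_i\lambda_j\,b(v_i,v_j)}{(s-z_i)(s-z_j)}.$$
The right-hand side vanishes at infinity, and by \eqref{eq:kernel} it has no poles. Hence $\psi(w(s))=0$. Thus $w$ defines a $K$-morphism from $\PP^1$ to $\{\psi=0\}$ of some degree $m\le n-1$ which sends $z$ to the line spanned by $v$. For the associated morphism $\gamma$ the degree in question is $2m$.
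\end{proof}

A skew-hermitian form over a quaternion division algebra $K\oplus Kj$ has two components, which give a hermitian form and a quadratic form over $K$. So part (b) contains the theorem of \cite{PSS} in characteristic $0$. Nokhodkar's recent proof \cite{No} of that theorem starts from the same decomposition. It uses the quaternionic structure, which is not needed above.

\medskip

We turn to the family 2-21. The plan is to project both quadrics $Q_i$ from a pair of conjugate points, and then to simplify the image by the following Cremona transformation. We write $\times$ for the cross product on $\oF^3$.

\begin{lem}\label{lem:cremona}
Let $D$ and $D'$ be invertible diagonal $3\times3$ matrices over $\oF$ such that $D^{-1}D'$ has distinct eigenvalues. Let $\Delta\subset\PP^2\times\PP^2$ be an integral divisor containing the graphs $\{(a,Da)\}$ and $\{(a,D'a)\}$. Then $\Delta$ does not have bidegree $(1,1)$. If it has bidegree $(2,2)$, then the map
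$$\kappa(a,b)=(a\times D^{-1}b,\ a\times D'^{-1}b)$$
sends $\Delta$ birationally onto a component of a divisor of bidegree $(1,1)$.
\end{lem}
\begin{proof}
Let $d_i$ and $d_i'$ be the diagonal entries. Suppose that a bilinear form $\sum c_{ij}a_ib_j$ vanishes on both graphs. Then $c_{ij}d_j+c_{ji}d_i=c_{ij}d_j'+c_{ji}d_i'=0$ for all $i,j$, and hence all $c_{ij}$ are zero. This proves the first claim.

For the second claim put
$$\theta(\xi,\eta)=(\xi\times\eta,\ D^{-1}\xi\times D'^{-1}\eta).$$
We use the identities $(a\times p)\times(a\times p')=\det(a,p,p')\,a$ and $Da\times b=\det(D)\,D^{-1}(a\times D^{-1}b)$. They show that $\theta\circ\kappa$ is defined and equals the identity on the nonempty open set
$$\det(a,D^{-1}b,D'^{-1}b)\cdot\det(Da,D'a,b)\neq0.$$
The two determinants have bidegrees $(1,2)$ and $(2,1)$, so this set meets $\Delta$. Thus $\kappa$ and $\theta$ are mutually inverse birational maps, and $\kappa$ sends $\Delta$ birationally onto a divisor $\Delta'$.

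Let $\Phi$ be the equation of $\Delta$. Then $\Phi\circ\theta$ is a nonzero form of bidegree $(4,4)$ which vanishes on $\Delta'$. Consider
$$e=\det(\xi,\eta,DD'^{-1}\eta),\qquad e'=\det(\xi,\eta,D'D^{-1}\xi).$$
The form $e$ is linear in $\xi$, and its coefficients are nonzero multiples of $\eta_2\eta_3$, $\eta_1\eta_3$ and $\eta_1\eta_2$. So it is irreducible, of bidegree $(1,2)$.

Suppose that $e(\xi,\eta)=0$, and let $(a,b)=\theta(\xi,\eta)$. Then $Da$ is orthogonal to both $D^{-1}\xi$ and $D'^{-1}\eta$. Hence $Da$ and $b$ are linearly dependent, and $\Phi(a,b)=0$. Therefore $e$ divides $\Phi\circ\theta$, and by symmetry so does $e'$. We obtain $\Phi\circ\theta=ee'\Psi$ with $\Psi$ of bidegree $(1,1)$. Neither $e$ nor $e'$ vanishes on $\Delta'$, for otherwise the threefold $\Delta$ would lie in one of the graphs. So $\Psi$ vanishes on $\Delta'$.
\end{proof}

To apply the lemma over $F$ we need sufficiently general pairs of conjugate points. We keep the notation of \ref{ntt:conics}.

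\begin{lem}\label{lem:dense}
Let $X$ be of type 2-21. The pairs $(x,y)$ for which the set $\{x,y\}$ is Galois stable are Zariski dense in $\oX\times\oX$.
\end{lem}
\begin{proof}
Call an irreducible curve $C\subset\oX$ \emph{admissible} if it is not contained in $E_1\cup E_2$ and $H_1\cdot C=H_2\cdot C=2$. This notion is Galois invariant. Such a curve has $E_i\cdot C=2$. Thus $\pi_i(C)$ is a smooth conic which meets $\Gamma_i$ in a divisor $\delta_i(C)$ of degree $2$. We claim that $C$ is determined by $\delta_1(C)$ and $\delta_2(C)$, and that a general pair of divisors occurs.

For $v,w\in\PP^2(\oF)$ put
$$\Pi_{v,w}=\{M\in\PP(S): Mw\in\langle v\rangle\}.$$
The map $S\to\oF^3$, $M\mapsto Mw$, is surjective, because the identity matrix is not of the form $uw^t+wu^t$. Its kernel is the secant (or tangent) line of $\Gamma_1$ spanned by the divisor $\{uu^t: u^tw=0\}$. Hence the $\Pi_{v,w}$ with fixed $w$ are precisely the planes through this line.

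It follows that every admissible curve $C$ is the strict transform of some $\Pi_{v,w}\cap Q_1$, where $w$ corresponds to $\delta_1(C)$. Conversely, for general $(v,w)$ this plane section is a smooth conic meeting $\Gamma_1$ in exactly two reduced points, and its strict transform is admissible. The conic $\pi_2(C)$ lies in
$$\{B:\Tr(RB)=0,\ Bv\in\langle w\rangle\}.$$
As $R$ is invertible, the same argument shows that this set is a plane through the divisor $\{uu^t:u^tv=0\}$ of $\Gamma_2$. So $v$ corresponds to $\delta_2(C)$, and the claim follows.

Let $K$ be the quadratic \'etale algebra given by the Galois action on $\{H_1,H_2\}$. The curves $\Gamma_i$ descend to a conic $\Gamma$ over $K$, and $\Sym^2\Gamma_1\times\Sym^2\Gamma_2$ descends to
$$R_{K/F}(\Sym^2\Gamma)\simeq R_{K/F}(\PP^2).$$
This variety is rational. By the claim, the admissible curves defined over $F$ correspond to a dense set of parameters $(v,w)$. Each of them is a conic $C$ over $F$, so Galois stable pairs are dense in $\overline C\times\overline C$.

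Finally, consider the variety of quadruples $(v,w,A,A')$ with $A,A'\in\Pi_{v,w}\cap Q_1$. It dominates $Q_1\times Q_1$: take for $w$ an eigenvector of $A^{-1}A'$ and put $v=Aw$. All its fibres over $\PP^2\times\PP^2$ have dimension $2$, since $Q_1$ contains no plane, and the general fibre is irreducible. By dimension, a component which dominates $Q_1\times Q_1$ must be the unique component dominating $\PP^2\times\PP^2$. The lemma follows.
\end{proof}

\begin{thm}\label{thm:quadric}
Every Fano threefold $X$ of type 2-21 over $F$ is $F$-birational to a quadric.
\end{thm}
\begin{proof}
For $x,y\in\oX$ let $A,A'\in S$ represent $\pi_1(x)$ and $\pi_1(y)$. Consider the following open conditions on $(x,y)$.
\begin{itemize}
\item[(i)] $A$ and $A'$ are invertible, and $A^{-1}A'$ has distinct eigenvalues.
\item[(ii)] For $i=1,2$ the line through $\pi_i(x)$ and $\pi_i(y)$ is not contained in $Q_i$.
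\item[(iii)] $\Tr(A'A^{-1}A')\neq0$.
\end{itemize}
Each of them holds for a general pair. This is clear for (ii). For (i), note that the line through two general points of $Q_1$ is a general line in $\PP(S)$, and that the determinant has three distinct zeros on the line of diagonal matrices in $\PP(S)$.

Suppose that (iii) fails identically. Then for every $B\in Q_2$ the quadratic form $M\mapsto\Tr(BM^2)$ on $S$ is a multiple of the equation of $Q_1$. These $B$ span a space of dimension $5$. On the other hand, the form determines $B$. Indeed, the squares of elements of $S$ include all matrices $1-uu^t$ with $u^tu=1$, and so they span the space of symmetric matrices. This is a contradiction.

By Lemma~\ref{lem:dense} we can choose a Galois stable pair $\{x,y\}$ satisfying (i)--(iii). Let $V_i\subset\HH^0(\oX,H_i)$ be the three-dimensional space of sections vanishing at $x$ and $y$.

By (i) there is $g\in\mathrm{GL}_3(\oF)$ such that $D=gAg^t$ and $D'=gA'g^t$ are diagonal. For $M\in S$ and $\{i,j,k\}=\{1,2,3\}$ put
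\begin{equation}\label{eq:ab}
a_k=(gMg^t)_{ij},\qquad b_k=-\adj(gMg^t)_{ij}=(gMg^t)_{kk}\,a_k-a_ia_j.
\end{equation}
The symmetric matrices $M$ for which $gMg^t$ is diagonal are spanned by $A$, $A'$ and $A'A^{-1}A'$. By (iii), those lying in $S$ are spanned by $A$ and $A'$. Hence $a=(a_1,a_2,a_3)$ is a basis of $V_1$. By (ii) the $a_k$ give local coordinates at $x$ and at $y$. The $b_k$ lie in $V_2$. By \eqref{eq:ab} we have $b=Da$ to first order at $x$, and $b=D'a$ to first order at $y$. In particular, $b$ is a basis of $V_2$.

Let $\Delta$ be the closure of the image of the rational map
$$(a,b)\colon\oX\dashrightarrow\PP^2\times\PP^2.$$
Blowing up $x$ and $y$, we see that $\Delta$ contains the graphs of $D$ and $D'$.

A general fibre of $a$ is a smooth plane section of $Q_1$ through $x$ and $y$. It misses $\Gamma_1$. It meets the base locus of $V_2$, which has dimension at most $1$, only in $x$ and $y$. The degree of $H_2$ on this conic is $4$, and $x$ and $y$ are simple base points, so $b$ has degree $2$ on it. The same holds with $a$ and $b$ interchanged. Thus the map $(a,b)$ is generically finite, of some degree $d$, and $\Delta$ is a divisor of bidegree $(2/d,2/d)$.

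By Lemma~\ref{lem:cremona} we have $d=1$, and the map
$$(\xi,\eta)=(a\times D^{-1}b,\ a\times D'^{-1}b)\colon\oX\dashrightarrow\PP^2\times\PP^2$$
is birational onto a component of a divisor of bidegree $(1,1)$.

It remains to descend this map to $F$. No bilinear form vanishes on $\Delta$, so multiplication embeds $V_1\otimes V_2$ in $\HH^0(\oX,-K_{\oX})$. The image is Galois stable, because the sets $\{H_1,H_2\}$ and $\{x,y\}$ are. Let $\Xi_x$ and $\Xi_y$ be its subspaces of sections of multiplicity at least $3$ at $x$ and at $y$, respectively. An element $\sigma$ of the Galois group maps $\Xi_x$ to $\Xi_{\sigma x}$ and $\Xi_y$ to $\Xi_{\sigma y}$.

A bilinear form in $a$ and $b$ lies in $\Xi_x$ if and only if it vanishes for $b=Da$. So the components of $\xi$ form a basis of $\Xi_x$, and likewise those of $\eta$ form a basis of $\Xi_y$. Consequently, $(\xi,\eta)$ descends to a rational map $X\dashrightarrow R_{K'/F}(\PP^2)$, where $K'$ is the quadratic \'etale algebra of $\{x,y\}$. Its image is birational to a quadric by \ref{ntt:weil}.
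\end{proof}

Next we construct the counterexamples.

\begin{prop}\label{prop:counter}
For each of the types 2-6, 2-12, 3-1 and 3-13 there is a minimal Fano threefold of this type over a $p$-adic field which has a zero-cycle of degree one and no rational point.
\end{prop}
\begin{proof}
In each example the Galois group permutes transitively the hyperplane classes of the factors, and these classes span $\operatorname{Pic}(\oX)\otimes\qq$. So the examples are minimal.

For the first three types we may ignore smoothness, provided that the zero-cycle is supported at points where the defining equations have independent differentials. Indeed, over a $p$-adic field the absence of rational points survives a small change of the coefficients, by compactness. Points of the above kind over given finite extensions survive it by the implicit function theorem. By Bertini's theorem a general change makes the variety smooth.

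\emph{Type 2-6.} Let $F=\qq_5$, $K=F(\sqrt5)$ and $N=N_{K/F}$. Consider the divisor
$$N(x)^2+N(y)^2+N(z)^2=0$$
in $R_{K/F}(\PP^2)$. A primitive solution would reduce to a nontrivial solution of $x^4+y^4+z^4=0$ over $\ff_5$, and there is none. This smooth quartic curve has points over $\ff_{5^m}$ for all large $m$, by the Weil bound. By Hensel's lemma they lift to smooth points of our divisor with coordinates in the unramified extension of $F$ of degree $m$. Two consecutive values of $m$ give a zero-cycle of degree one.

\emph{Type 3-1.} Let $F=\qq_7$, $E=F(\sqrt[3]7)$ and $N=N_{E/F}$. Consider the double cover
$$w^2=-N(x)^2-N(y)^2$$
of $R_{E/F}(\PP^1)$. For a primitive pair $(x,y)$ the right-hand side reduces to $-x^6-y^6\in\{-1,-2\}$, which is not a square in $\ff_7$. So there is no rational point. The smooth curve $w^2=-x^6-y^6$ over $\ff_7$ yields a zero-cycle of degree one as before.

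\emph{Type 2-12.} Let $F=\qq_p$ with $p$ odd, let $K=F(\sqrt p)$ with conjugation $y\mapsto\bar y$, and let $E/F$ be the unramified cubic extension. Choose a unit $c\in E$ whose norm is not a square. Denote by $x^\#$ the adjoint in the cubic $K$-algebra $E\otimes_FK$, so that $xx^\#$ is the norm of $x$. Put $x*x'=(x+x')^\#-x^\#-x'^\#$. The equation
$$x*\bar x=2c\,y\bar y,\qquad x\in E\otimes_FK,\quad y\in K,$$
takes values in $E$. It is therefore a system of three hermitian forms, and it defines an intersection of three divisors of bidegree $(1,1)$ in $R_{K/F}(\PP^3)$.

A primitive solution would reduce to a nontrivial solution of $x^\#=cy^2$ with $x\in\ff_{p^3}$ and $y\in\ff_p$. Taking norms gives $N(x)^2=N(c)y^6$, whence $y=0$ and $x=0$. So there is no rational point.

Over $E$ the system becomes
$$x_j\bar x_k+x_k\bar x_j=2c_i\,y\bar y,\qquad\{i,j,k\}=\{1,2,3\},$$
where the $c_i$ are the conjugates of $c$. It has the solution $x=(1,\sqrt p,0)$, $y=0$. At this point the differentials of the three equations with respect to $x_2$ and $x_3$ are $\Tr(dx_2)$, $\Tr(dx_3)$ and $-\Tr(\sqrt p\,dx_3)$, where $\Tr$ is the trace of the quadratic extension. They are independent. Hence every nearby smooth system has a point over $E$. It also has a point over $K$, where it consists of three bilinear equations on $\PP^3\times\PP^3$.

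\emph{Type 3-13.} Let $F=\qq_7$, and let $\sigma$ generate the Galois group of the cyclic extension $E=F(\sqrt[3]7)$. Take an anisotropic ternary quadratic space $(V,q)$ over $F$ with polar form $b$. Define $X\subset R_{E/F}(\PP(V_E))$ by $b(x,\sigma x)=0$. Then $\oX\subset(\PP^2)^3$ is given by
$$b(x_2,x_3)=b(x_1,x_3)=b(x_1,x_2)=0.$$
A linear relation among the three differentials, with coefficients $\lambda_i$, means that $\lambda_ix_j+\lambda_jx_i=0$ for all $i\neq j$. This forces all $\lambda_i$ to vanish, so $X$ is smooth.

An orthogonal basis of $V$ gives a point of $X$ over $E$. An isotropic vector gives a point over a quadratic extension. Suppose that $x\in V_E$ represents a point over $F$. The form $q_E$ is anisotropic by Springer's theorem, so $\alpha=q(x)$ is nonzero and
$$q_E\simeq\langle\alpha,\sigma\alpha,\sigma^2\alpha\rangle.$$
Each $\sigma^i\alpha/\alpha$ is a unit whose residue is a cube root of unity, and hence it is a square in $E$. Thus $q_E$ is similar to $\langle1,1,1\rangle$, which is isotropic over $\qq_7$. This contradiction shows that $X(F)=\varnothing$.
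\end{proof}

Together these results give the classification.

\begin{thm}\label{thm:main}
Let $X$ be a Fano threefold of type 2-21, 2-32, 3-27 or 4-1 over a field $F$ of characteristic $0$. If $X$ has a zero-cycle of degree one, then $X(F)\neq\varnothing$. For every other family of minimal Fano threefolds of geometric Picard number greater than one, this implication fails.
\end{thm}
\begin{proof}
The variety $X$ has a point of odd degree. It is birational to a quadric if it is of type 2-21, by Theorem~\ref{thm:quadric}, or of type 2-32, by \ref{ntt:weil}. In both cases \ref{ntt:odd} gives a rational point. For type 3-27 we have $X\simeq R_{E/F}(\PP^1)$ by \ref{ntt:weil}. For type 4-1 we combine \ref{ntt:weil} with Proposition~\ref{prop:weil}(a). The last assertion follows from \ref{ntt:families} and Proposition~\ref{prop:counter}.
\end{proof}

In view of the theorem of Kuznetsov and Prokhorov quoted in \ref{ntt:families}, we obtain the following criteria.

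\begin{cor}\label{cor:rat}
A minimal Fano threefold of type 2-21 is rational if and only if it has a point of odd degree. A minimal Fano threefold of type 4-1 is unirational if and only if it has a zero-cycle of degree one.
\end{cor}

\end{document}
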